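# Finitary simple Lie algebras over arbitrary fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the infinite-dimensional simple Lie algebras of finite-rank operators, and the irreducible Lie algebras of such operators, over every field. This was known in characteristic 0 and over algebraically closed fields of characteristic $p>3$. The proof uses no classification of finite-dimensional Lie algebras. It also shows that, over any field, an irreducible subalgebra of $\mathfrak{gl}_n$ generated by elements of rank at most $r$ is classical once $n>6144\,r^6$.

## 1. Introduction

Let $F$ be a field. Dimensions, codimensions and ranks are taken over $F$. A Lie algebra of operators is *finitary* if all its elements have finite rank. An abstract Lie algebra is finitary if it has a faithful finitary representation.

### Previous results

- Baranov [1] classified the infinite-dimensional finitary simple Lie algebras over fields of characteristic 0.
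- Leinen and Puglisi [10] proved that in characteristic $p>7$ an infinite-dimensional irreducible finitary Lie algebra has a unique minimal ideal, which is simple with solvable quotient.
- Baranov and Strade [2] classified the infinite-dimensional simple and irreducible finitary Lie algebras over algebraically closed fields of characteristic $\neq 2,3$. The simple ones are special linear, orthogonal or symplectic.

Hennig's later structure theorems [7] for simple locally finite Lie algebras also assume an algebraically closed field and exclude small characteristics. To my knowledge, the finitary classification has remained open in characteristics 2 and 3, and over fields of positive characteristic that are not algebraically closed. We settle all these cases. The corresponding theorem for locally finite simple groups is due to Hall [5].

### The classical algebras

A *dual pair* $(V,\Pi)$ consists of a nonzero right vector space $V$ over a finite-dimensional division $F$-algebra $\Delta$, and a left $\Delta$-subspace $\Pi\subseteq\operatorname{Hom}_\Delta(V,\Delta)$ whose annihilator in $V$ is zero. The centre of $\Delta$ may be any finite extension of $F$.

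For $v\in V$ and $\phi\in\Pi$, write $v\phi$ for the operator $w\mapsto v\,\phi(w)$. It is an (infinitesimal) *transvection* if $\phi(v)=0$. The operators $v\phi$ span an associative algebra $A=A(V,\Pi)$.

A *classical datum* on $A$ is one of the following:

- **Linear type.** Put $G=A$ and $T(b)=b$.
- **Involution type.** Choose an $F$-linear involution $*$ of $A$. Put $G=\{b\in A: b^*=-b\}$ and $T(b)=b-b^*$.

In both cases put
$$S=T([A,A]).$$
In linear type, $S$ is the finitary special linear algebra $\mathfrak{fsl}(V,\Pi)$. In involution type it is of orthogonal, symplectic or unitary kind; Section 7 describes it in terms of forms.

### New results

In all three theorems $F$ is arbitrary.

**Theorem A.** Let $V$ be infinite-dimensional and let $L\subseteq\mathfrak{gl}(V)$ be an irreducible finitary Lie algebra. Then the associative algebra generated by $L$ has the form $A=A(V,\Pi)$, and
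$$S\subseteq L\subseteq G$$
for a unique classical datum on $A$. The algebra $S$ is simple, equals the second derived algebra $L''$, and lies in every nonzero ideal of $L$.

Conversely, for any classical datum with $\dim V=\infty$, the space $S$ is an ideal of $G$, and every Lie algebra between $S$ and $G$ is irreducible and generates $A$.

**Theorem B.** The infinite-dimensional finitary simple Lie algebras over $F$ are exactly the algebras $S$ of classical data with $\dim V=\infty$.

Isomorphic algebras $S_1,S_2$ have the same type. In linear type, every isomorphism $S_1\to S_2$ is the restriction of an isomorphism $A_1\to A_2$ or of the negative of an anti-isomorphism. In involution type, it is the restriction of an isomorphism of algebras with involution.

**Theorem C.** Let $r\ge1$ and let $V$ have finite dimension $n>6144\,r^6$. Let $L\subseteq\mathfrak{gl}(V)$ be an irreducible Lie algebra generated by elements of rank at most $r$. Then $L$ generates an associative algebra $A(V,\Pi)$, and $S\subseteq L\subseteq G$ for a classical datum on it.

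Theorem C is a Lie algebra counterpart of results of Hall, Liebeck and Seitz [6] on linear groups. I do not claim that the exponent 6 is optimal. The action of $\mathfrak{sl}_r\oplus\mathfrak{sl}_r$ on $F^r\otimes F^r$ shows that it cannot be less than 2.

**Corollary D.** Over an algebraically closed field there are, up to isomorphism, exactly three finitary simple Lie algebras of countably infinite dimension if the characteristic is not 2, and exactly five if it is 2.

The corollary is new in characteristics 2 and 3.

### Method

Part of the proof resembles an idea of Cuypers and Oostendorp [4]. They recognize $\mathfrak{fsl}(V,\Pi)$ from its extremal geometry. That geometry has two families of maximal singular subspaces: the transvections with a given centre, and those with a given axis. They obtain the unitary algebras from an involution exchanging the two families.

In [4] the geometry is a hypothesis. Here we construct large parts of the two families, or of their images under $T$, inside an arbitrary irreducible finitary algebra. We then recover the algebra from brackets between them.

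Two facts make this possible. First, every orbit $Lv$ with $v\ne0$ has finite codimension in $V$ (Section 3). Second, on a subspace of finite codimension in $L$, an iterated commutator reduces to a left multiplication plus a right multiplication (Section 4). The second fact is a linear version of the disjoint-support arguments used for finitary permutation groups.

## 2. Preliminaries

### Dual pairs

For a dual pair, $\Pi$ restricts onto the full $\Delta$-dual of every finite-dimensional $\Delta$-subspace of $V$. Together with the rule $(u\phi)(v\psi)=u\,\phi(v)\,\psi$, this gives the following standard facts.

- The algebra $A$ is simple, and $A^2=A$.
- $V$ and $\Pi$ are faithful irreducible left and right $A$-modules, respectively.
- $\dim \Pi b=\dim bV$ for all $b\in A$.
- The dimensions of $V$ and $\Pi$ are equal or both infinite.

**Lemma 1.** Let $P\subseteq\Pi$ and $Q\subseteq V$ be $\Delta$-subspaces of finite codimension with $\operatorname{codim}P+\operatorname{codim}Q<\dim V$. Then $\alpha(a)=1$ for some $\alpha\in P$ and $a\in Q$.

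*Proof.* Otherwise $P$ annihilates $Q$. Then $\dim P\le\operatorname{codim}Q$, so $\dim\Pi\le\operatorname{codim}P+\operatorname{codim}Q$, a contradiction. ∎

### Standing hypotheses

From here through Proposition 7, $L\subseteq\mathfrak{gl}(V)$ is irreducible and finitary, and one of the following holds.

**(I)** $\dim V=\infty$. We put $X=L$ and let $M$ be any nonzero ideal of $L$.

**(II)** The hypotheses of Theorem C hold. We put $s=2r\ge 2$, $X=\{x\in L:\operatorname{rank}x\le s\}$ and $M=L$. Thus $n>96s^6$.

In both cases $X$ spans $L$. Indeed, in case (II), $L$ is spanned by the generators $g$ and the elements $[g,y]$ with $y\in L$, and these have rank at most $2r$.

We treat both cases together. The phrase "finite [at most $c$]" means finite in case (I) and at most $c$ in case (II). The bounds in square brackets are needed only for Theorem C.

Let $A$ be the associative algebra generated by $L$, without adjoining an identity.

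**Lemma 2.** $A=A(V,\Pi)$ for a dual pair.

*Proof.* Let $\Delta$ be the division algebra of $L$-endomorphisms of $V$, acting on the right. If $x\in L$ and $0\ne v\in xV$, then $v\Delta\subseteq xV$. So $\Delta$ is finite-dimensional.

Put $\Pi=\{\phi\in\operatorname{Hom}_\Delta(V,\Delta):V\phi\subseteq A\}$. Write $b\in A$ as $\sum u_i\phi_i$, with the $u_i$ independent over $\Delta$ and $\phi_i\in\operatorname{Hom}_\Delta(V,\Delta)$. Given $i$ and $v\in V$, the Jacobson density theorem provides $c\in A$ with $cu_i=v$ and $cu_j=0$ for $j\neq i$. Then $v\phi_i=cb\in A$, so $\phi_i\in\Pi$. Hence $A$ is spanned by the $v\phi$ with $\phi\in\Pi$.

A vector annihilated by $\Pi$ is annihilated by $L$, and is therefore zero. ∎

The space $\Pi$ is a faithful irreducible $L$-module under $x\cdot\phi=-\phi x$, and each $x$ has the same rank on $\Pi$ as on $V$. So the standing hypotheses hold for $\Pi$ too.

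### The datum of $L$

Let $U$ be the universal enveloping algebra of $L$, and let $U^+$ be its augmentation ideal. Let $\rho:U\to\operatorname{End}_F V$ be the given representation. Let $\sigma$ be the involution of $U$ with $x^\sigma=-x$ for $x\in L$. Put
$$I=U^+\cap\ker\rho,\qquad \pi(p)=(\rho(p),\rho(p^\sigma))\quad(p\in U).$$
Then $U^+/I\cong A$, and $\ker\pi$ is a two-sided ideal of $U$. There are two possibilities.

- If $I^\sigma=I$, then $\sigma$ induces an involution $*$ of $A$ with $x^*=-x$ on $L$. We take this datum of involution type and put $b^\dagger=b^*$.
- If $I^\sigma\ne I$, we take the datum of linear type and put $b^\dagger=0$. Here $I^\sigma\not\subseteq I$, so $\rho(I^\sigma)=A$ by simplicity of $A$.

The first case occurs exactly when some $F$-linear involution of $A$ is $-1$ on $L$. Such an involution is unique, because $L$ generates $A$.

In both cases $L\subseteq G$, and for $b\in A$ and $y\in L$ we have
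$$(b,b^\dagger)\in\pi(U^+),\qquad T(by)=by+yb^\dagger,\qquad T(yb)=yb+b^\dagger y. \tag{1}$$

For $Y\subseteq L$, let $U_Y$ be the unital subalgebra of $U$ generated by $Y$.

**Lemma 3.** Let $x\in X$.

(a) For $0\ne w\in V$ there is a set $Y\subseteq X$ of finite size [at most $s^2$] with $xV=xU_Yw$.

(b) There is a set $Y\subseteq X$ of finite size [at most $5s^4$] with $x\in Y$ and $\pi(xUx)=\pi(xU_Yx)$.

*Proof.* We have $V=Uw$, and for $t,t'\in L$,
$$\dim\pi(tUt')\le 2\operatorname{rank}t\cdot\operatorname{rank}t'.$$
So $xUw$ and $\pi(xUx)$ are finite-dimensional, which settles case (I).

In case (II), let $U_k$ be the span of the words of length at most $k$ in elements of $X$, with $U_{-1}=0$. Given a left ideal $J$ of $U$, call a word of length $k$ *reduced* if it is not in $U_{k-1}+J$. Reduced words span $U/J$, and reduced words of distinct lengths are linearly independent modulo $J$.

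Permuting the letters of a word of length $k$ changes it by an element of $U_{k-1}$, and so preserves reducedness. Every subsequence of a reduced word is also reduced: move it to the right end and use that $J$ is a left ideal.

(a) Let $J$ be the annihilator of $w$. If $t_1\cdots t_k$ is reduced, the vectors $t_1\cdots t_jw$ for $1\le j\le k$ are independent and lie in $t_1V$. Hence $k\le s$. So $xV$ is spanned by at most $s$ vectors $xqw$, where each $q$ is a word of length at most $s$. Let $Y$ consist of the letters of these words.

(b) Let $J=\ker\pi$. If $t_1\cdots t_k$ is reduced, the elements $\pi(t_1\cdots t_jt_k)$ for $1\le j<k$ are independent and lie in $\pi(t_1Ut_k)$. Hence $k\le 2s^2+1$. So $\pi(xUx)$ is spanned by at most $2s^2$ elements $\pi(xqx)$, where each $q$ is a word of length at most $2s^2+1$. Their letters, together with $x$, number at most $4s^4+2s^2+1\le5s^4$. ∎

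## 3. Orbits have small codimension

**Proposition 4.** For $0\ne v\in V$, the subspace $Mv=\{yv:y\in M\}$ has finite codimension [at most $3s^5+s$] in $V$. The same holds for $\phi M\subseteq\Pi$ when $0\neq\phi\in\Pi$.

*Proof.* By symmetry it suffices to treat $V$.

*Step 1: comparing orbits.* For $y,t\in L$ and $w\in V$,
$$ytw=[y,t]w+tyw. \tag{2}$$
Thus $L(tw)\subseteq Lw+tV$. By induction,
$$L(t_1\cdots t_kw)\subseteq Lw+t_1V+\dots+t_kV.$$
Let $x\in X$ and $w\ne0$. Take $Y$ from Lemma 3(a) and put $E=\sum_{t\in Y}tV$. Then
$$L(xV)\subseteq Lw+xV+E, \tag{3}$$
where $\dim E$ is finite [at most $s^3$].

*Step 2: a subspace with a large stabilizer.* Suppose for now that $0\ne v\in x'V$ for some $x'\in X$. Choose $x\in X$ with $xv\neq0$. Put $W=Lv+xV$ and
$$N=\{y\in L:yW\subseteq W\},\quad L_0=\{y\in L:yxV\subseteq W\},\quad L_v=\{y\in L:yv=0\}.$$
Then $N$ is a subalgebra of $L$. We bound its codimension.

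By (3) with $w=v$, the space $L_0$ is the kernel of a linear map $L\to\operatorname{Hom}_F(xV,(W+E)/W)$. So $L_0$ has finite codimension [at most $s^4$] in $L$.

By (2), $L_v$ preserves $Lv$. Also, for $y\in L_0$ we have $[y,x]V\subseteq yxV+xV\subseteq W$. Hence
$$L_v\cap L_0\subseteq N,\qquad [L_0,x]\subseteq N. \tag{4}$$

Now apply (3) to the element $x'$ and the vector $xv$. This gives
$$Lv\subseteq L(xv)+x'V+E',$$
with $\dim E'$ finite [at most $s^3$]. We can write $L(xv)=L_0(xv)+E''$, with $\dim E''$ finite [at most $s^4$]. By (2) and (4), $L_0(xv)\subseteq Nv+xV$. Therefore
$$Lv\subseteq Nv+xV+x'V+E'+E''.$$
So $L/(N+L_v)\cong Lv/Nv$ has finite dimension [at most $s^4+s^3+2s$].

By (4), $\dim (N+L_v)/N\le\dim L/L_0$. Thus $m=\dim L/N$ is finite [at most $2s^4+s^3+2s$].

*Step 3: using irreducibility.* Choose $t_1,\dots,t_m\in X$ spanning a complement of $N$ in $L$. By the Poincaré–Birkhoff–Witt theorem,
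$$U=\sum_{k_1,\dots,k_m\ge0} t_1^{k_1}\cdots t_m^{k_m}\,U(N).$$
Since $W\ne0$ and $U(N)W=W$, we obtain
$$V=UW=W+t_1V+\dots+t_mV.$$
So $Lv$ has finite codimension [at most $s+ms\le3s^5$].

*Step 4: the general case.* Let $v\neq0$ be arbitrary. The vectors annihilated by the ideal $M$ form a proper submodule of $V$, which is therefore zero. Hence $zv\ne0$ for some $z\in M\cap X$. Steps 2 and 3 apply to the vector $zv\in zV$. By (2), $L(zv)\subseteq Mv+zV$, and the proposition follows. ∎

## 4. Constructing the two families

For $x\in X$ and a finite set $Y\subseteq X$, put
$$L(x,Y)=\{y\in L: xyt=tyx=0\text{ in }A\text{ for all }t\in Y\}.$$
The map $y\mapsto xyt$ has rank at most $\operatorname{rank}x\cdot\operatorname{rank}t$. So $L(x,Y)$ has finite codimension [at most $2s^2|Y|$] in $L$.

Write $\operatorname{ad}$ for the action of $U$ on $L$ that extends the adjoint representation.

**Lemma 5.** If $p\in U_Yx$ and $y\in L(x,Y)$, then
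$$\operatorname{ad}(p)y=\rho(p)\,y+y\,\rho(p^\sigma). \tag{5}$$
Consequently, for any $p\in U^+$, identity (5) holds for all $y$ in a subspace of finite codimension in $L$.

*Proof.* For $p=x$, identity (5) says $[x,y]=xy-yx$. Suppose it holds for some $p\in U_Yx$, and let $t\in Y$. The operator $\rho(p)$ has $x$ as a right factor, and $\rho(p^\sigma)$ has $x$ as a left factor. So $\rho(p)yt=0$ and $ty\rho(p^\sigma)=0$. Therefore
$$\operatorname{ad}(tp)y=t\rho(p)y-y\rho(p^\sigma)t=\rho(tp)y+y\rho((tp)^\sigma).$$
Induction and linearity prove the first claim. The second follows because every element of $U^+$ is a finite linear combination of nonempty words in $X$. ∎

For $x\in X$ define the $\Delta$-subspaces
$$P_x=\{\alpha\in\Pi:\ \alpha x=0,\ \ T(u\alpha)\in M\text{ for all }u\in xV\},$$
$$Q_x=\{a\in V:\ xa=0,\ \ T(a\phi)\in M\text{ for all }\phi\in\Pi x\}.$$
For $u\in xV$ and $\phi\in\Pi x$, the spaces $uP_x$ and $Q_x\phi$ consist of transvections with a common centre and a common axis, respectively. These are the two families described in the introduction.

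**Proposition 6.** Each of $P_x$ and $Q_x$ has finite codimension [at most $12s^6$].

*Proof.* We may assume $x\ne0$. Take $Y$ from Lemma 3(b), and put $M_0=M\cap L(x,Y)$. It has finite codimension [at most $10s^6$] in $M$.

Let $u\in xV$ and $\phi\in\Pi x$. Then $b=u\phi$ equals $xcx$ for some $c\in A$. By (1), there is $q\in U^+$ with $\pi(q)=(c,c^\dagger)$. Then
$$\pi(xqx)=(b,b^\dagger),\qquad \pi(xq^\sigma x)=(b^\dagger,b).$$
By the choice of $Y$, each of these pairs equals $\pi(p)$ for some $p\in xU_Yx\subseteq U_Yx$. Since $M$ is an ideal, (5) and (1) show that $T(by)$ and $T(yb)$ lie in $M$ for all $y\in M_0$. That is,
$$T\big(u(\phi y)\big)\in M,\quad T\big((yu)\phi\big)\in M\qquad\text{for all }u\in xV,\ \phi\in\Pi x,\ y\in M_0.$$

Fix $0\ne\phi\in\Pi x$. Then $P_x\supseteq\phi M_0\cap\{\alpha:\alpha x=0\}$. By Proposition 4, this intersection has finite codimension [at most $(3s^5+s)+10s^6+s\le12s^6$].

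Likewise, for $0\neq u\in xV$, we have $Q_x\supseteq M_0u\cap\ker x$, with the same bound. ∎

**Proposition 7.** $S\subseteq[M,M]$.

*Proof.* By irreducibility, $V=\sum_{x\in X}xV$ and $\Pi=\sum_{x\in X}\Pi x$. So it suffices to prove $T([u\phi,u'\phi'])\in[M,M]$ when
$$u\in x_1V,\quad\phi\in\Pi x_2,\quad u'\in x_3V,\quad\phi'\in\Pi x_4,\qquad x_1,\dots,x_4\in X.$$

The codimensions of $\bigcap_iP_{x_i}$ and $\bigcap_iQ_{x_i}$ have finite sum [at most $96s^6$]. Lemma 1 gives $\alpha\in\bigcap_iP_{x_i}$ and $a\in\bigcap_iQ_{x_i}$ with $\alpha(a)=1$.

Put $b=u\alpha$, $c=a\phi$ and $d=u'\phi'$. Then $bc=u\phi$, and
$$[u\phi,u'\phi']=[bc,d]=[b,cd]-[db,c]. \tag{6}$$
Each of the last two brackets has the form $[e,f]$, where
$$e=w\alpha,\quad f=a\psi,\qquad w\in x_iV,\quad\psi\in\Pi x_j$$
for some $i,j$. By the choice of $\alpha$ and $a$, both $T(e)$ and $T(f)$ lie in $M$. It remains to check that $T([e,f])=[T(e),T(f)]$.

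In linear type this is trivial. In involution type, $e\in x_iA$ gives $e^*\in Ax_i$, so $e^*f=0$ because $x_ia=0$. Similarly $f^*\in x_jA$, so $ef^*=0$ because $\alpha x_j=0$. Applying $*$ gives $f^*e=fe^*=0$. Hence
$$[e-e^*,f-f^*]=[e,f]+[e^*,f^*]=[e,f]-[e,f]^*.$$
Applying $T$ to (6) completes the proof. ∎

## 5. Proofs of Theorems A and C

Lemma 2 and Proposition 7 with $M=L$ give $S\subseteq L\subseteq G$ in both cases (I) and (II). This proves Theorem C. To finish Theorem A we need the following converse.

**Lemma 8.** Take any classical datum with $\dim V=\infty$.

(a) $S$ is an ideal of the Lie algebra $G$, and $G''\subseteq S$.

(b) $S$ generates $A$ as an associative algebra.

(c) No involution of $A$ is $-1$ on $[A,A]$.

*Proof.* (a) This is clear in linear type. In involution type, $T(A)\subseteq G$, and for $g,g'\in G$ and $b\in A$,
$$[g,g']=T(gg'),\qquad [g,T(b)]=T([g,b]).$$
Thus $G'\subseteq T(A)$ and $[G,T(A)]\subseteq S\subseteq T(A)$. Both claims follow.

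(b) Let $u\in V$ and $\phi\in\Pi$. Choose $e,f\in A$ with $u\in eV$ and $\phi\in\Pi f$. By Lemma 1 there are $\alpha\in\Pi$ and $a\in V$ with
$$\alpha(a)=1,\qquad\alpha(u)=0,\qquad\phi(a)=0,$$
and, in involution type, also $\alpha f^*=0$ and $e^*a=0$.

The transvections $b=u\alpha=[u\alpha,a\alpha]$ and $c=a\phi=[a\alpha,a\phi]$ lie in $[A,A]$. They satisfy
$$bc=u\phi,\qquad cb=a\,\phi(u)\,\alpha.$$
So $A$ is generated by transvections lying in $[A,A]$. This settles linear type.

In involution type, $b^*\in Ae^*$ and $c^*\in f^*A$, so $b^*c=bc^*=0$. Therefore
$$T(b)T(c)=bc+(cb)^*.$$
If $\phi(u)=0$, the right side is $u\phi$. So the algebra generated by $S$ contains every transvection, and hence equals $A$.

(c) Take nonzero $u,\phi$ with $\phi(u)=0$, and take $b,c$ as in (b). If $b^*=-b$ and $c^*=-c$, then $(u\phi)^*=c^*b^*=cb=0$, which is impossible. ∎

*Proof of Theorem A.* Fix a classical datum with $\dim V=\infty$. By Lemma 8(b), any Lie algebra $L$ between $S$ and $G$ generates $A$, and so is irreducible.

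The datum attached to $L$ in Section 2 is the given one. In linear type this follows from Lemma 8(c). In involution type it holds because an involution is determined by its values on $L$. This proves the converse statement and the uniqueness of the datum.

By Proposition 7, every nonzero ideal $M$ of $L$ satisfies $S\subseteq[M,M]\subseteq M$. Taking $L=S$ shows that $S$ is perfect and simple. For general $L$, we then have $S=S''\subseteq L''\subseteq G''\subseteq S$. ∎

## 6. Proof of Theorem B

The following reduction is standard. We include a proof valid over any field.

**Lemma 9.** A simple finitary Lie algebra $L$ has a faithful irreducible finitary module.

*Proof.* Let $L\subseteq\mathfrak{gl}(W)$ be finitary, and let $B$ be the associative algebra it generates. Finite-rank operators $b_1,\dots,b_k$ generate a subalgebra of the finite-dimensional space
$$\sum_i Fb_i+\sum_{i,j} b_i(\operatorname{End}W)b_j.$$
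So $B$ is locally finite-dimensional.

Suppose every element of $B$ is nilpotent. Then $B$, and hence $L$, is locally nilpotent. Choose $x,y\in L$ with $[x,y]\ne0$. By simplicity, $x$ lies in the ideal generated by $[x,y]$ inside some finitely generated subalgebra $H$ containing $x$ and $y$. The ideal $J$ of $H$ generated by $x$ then satisfies $J=[J,H]$. Since $H$ is nilpotent, $J=0$, a contradiction.

So some $b\in B$ is not nilpotent. For large $k$, it acts invertibly on the nonzero finite-dimensional space $b^kW$. Any nonzero $w$ in this space satisfies $w\in Bw$.

By Zorn's lemma, choose a submodule $W_0$ of $Bw$ that is maximal subject to $w\notin W_0$. Then $Bw/W_0$ is an irreducible finitary module on which $L$ acts nontrivially. It is faithful because $L$ is simple. ∎

If $L$ is infinite-dimensional, so is this module. Theorem A then gives $L=L''=S$. Conversely, each $S$ is simple by Theorem A. It is infinite-dimensional because it generates $A$, which is infinite-dimensional and locally finite-dimensional. This proves the first assertion of Theorem B.

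Now identify two algebras $S_1,S_2$ along an isomorphism, and call the result $L$. We obtain two irreducible finitary representations $\rho_1,\rho_2$ of $L$. Put $I_j=U^+\cap\ker\rho_j$. Since $U^+/I_j\cong A_j$ is simple, the $I_j$ and $I_j^\sigma$ are maximal ideals of $U^+$.

*We claim that $I_2=I_1$ or $I_2=I_1^\sigma$.* Otherwise $\rho_1(I_2)=\rho_1(I_2^\sigma)=A_1$. The $\sigma$-stable ideal $J=I_2\cap I_2^\sigma$ contains $I_2I_2^\sigma$, so $\rho_1(J)=A_1$. Choose $p\in J$ with $\rho_1(p^\sigma)\ne0$.

By Lemma 5, identity (5) holds in both representations for all $y$ in a subspace $L_0$ of finite codimension in $L$. In the second representation it gives $\operatorname{ad}(p)y=0$. In the first it therefore gives
$$\rho_1(y)\rho_1(p^\sigma)=-\rho_1(p)\rho_1(y)\qquad(y\in L_0).$$
Take $v\neq0$ in the image of $\rho_1(p^\sigma)$. Then $\rho_1(L_0)v$ lies in the image of $\rho_1(p)$, which is finite-dimensional. So $\rho_1(L)v$ is finite-dimensional. This contradicts Proposition 4 and proves the claim.

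It follows that $I_1$ is $\sigma$-stable exactly when $I_2$ is. Hence the two types agree.

- If $I_2=I_1$, then $\rho_1(p)\mapsto\rho_2(p)$, for $p\in U^+$, is an isomorphism $A_1\to A_2$ extending the given one. In involution type this case always holds, and the map respects the involutions because both are induced by $\sigma$.
- If $I_2=I_1^\sigma$, then $\rho_1(p)\mapsto\rho_2(p^\sigma)$ is an anti-isomorphism whose negative extends the given isomorphism.

This completes the proof of Theorem B. ∎

## 7. Forms, and the proof of Corollary D

We use two classical facts about simple rings with minimal one-sided ideals; see [8, Ch. IV] and [3, Ch. 4].

1. Isomorphisms between algebras $A(V,\Pi)$ are induced by semilinear isomorphisms of the dual pairs.
2. Every involution of $A(V,\Pi)$ is the adjoint map of a nondegenerate $\varepsilon$-Hermitian form $h$ on $V$, relative to an involution of $\Delta$. Here $\varepsilon=\pm1$ and $\Pi=h(V,\cdot)$. The form is unique up to a scalar factor.

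Put $u\wedge v=u\,h(v,\cdot)-\varepsilon\,v\,h(u,\cdot)$, which equals $T(u\,h(v,\cdot))$. The usual trace description of commutators is
$$[A,A]=\Big\{\sum u_i\phi_i:\ \sum\phi_i(u_i)\in[\Delta,\Delta]\Big\}.$$
So the simple algebras of involution type are
$$S=\Big\{\sum u_i\wedge v_i:\ \sum h(v_i,u_i)\in[\Delta,\Delta]\Big\}.$$
If $\operatorname{char}F\ne2$, then $G=T(A)$. The proof of Lemma 8(a) and the perfectness of $S$ then give $S=[G,G]$.

Now let $F$ be algebraically closed. Then $\Delta=F$ and $h$ is bilinear. Besides $\mathfrak{fsl}(V,\Pi)$, Theorem B gives exactly the following algebras.

- **Characteristic $\ne2$.** Skew elements have trace zero, so $S=G$. This is the finitary orthogonal or symplectic algebra of $h$.
- **Characteristic 2, $h$ alternating.** Here $S=\{\sum u_i\wedge v_i:\sum h(u_i,v_i)=0\}$.
- **Characteristic 2, $h$ symmetric and not alternating.** Here $S$ is the span of all $u\wedge v$. Indeed, if $h(w,w)\neq0$, then $w\,h(w,\cdot)$ has nonzero trace and is killed by $T$, so $T([A,A])=T(A)$.

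*Proof of Corollary D.* Since $S$ generates $A$, it has countable dimension exactly when $V$ and $\Pi$ do. Such a pair has dual bases, by Mackey's theorem [11]. This gives one algebra of linear type.

By Theorem B and facts 1 and 2, it remains to count the forms $h$ up to isometry. Scalar factors do not matter, since every scalar is a square. The count is classical (see Kaplansky [9]), and we recall it.

In countable dimension, a nondegenerate alternating form has a symplectic basis. If $\operatorname{char}F\neq2$, a nondegenerate symmetric form has an orthonormal basis. This gives three algebras in all.

In characteristic 2, the map $\lambda(v)=\sqrt{h(v,v)}$ is linear. If $\lambda=h(w,\cdot)$, then $h(w,w)^2=h(w,w)$. So exactly one of the following holds.

1. $\lambda=0$. Then $h$ is alternating.
2. $\lambda=h(w,\cdot)$ with $h(w,w)=1$. Then $V$ is the orthogonal sum of $Fw$ and an alternating space.
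3. $\lambda=h(w,\cdot)$ with $w\neq0$ and $h(w,w)=0$. Choose $u$ with $h(w,u)=1$, so that $h(u,u)=1$. Then $V$ is the orthogonal sum of the plane $\langle w,u\rangle$ and an alternating space.
4. $\lambda\notin h(V,\cdot)$. Then $\lambda$ is nonzero on the orthogonal complement of every finite-dimensional subspace. Exhausting a countable basis, we can therefore write $V$ as an orthogonal sum of finite-dimensional nondegenerate non-alternating spaces. Each of these has an orthonormal basis, and hence so does $V$.

The four cases are invariant under isometry. Each occurs, and each determines $h$ up to isometry. Together with the algebra of linear type, this gives five algebras. ∎
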